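\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bfw}{\mathbf w}
\newcommand{\beps}{\boldsymbol\epsilon}
\newcommand{\gt}{\mathfrak t}
\newcommand{\cali}{\mathcal I}
\newcommand{\calo}{\mathcal O}
\newcommand{\calu}{\mathcal U}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sasaki Join, Weighted Solitons]{The Sasaki Join, Weighted Solitons, and Sasaki-Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sasaki-Einstein metrics, join construction, weighted K-stability}

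\begin{abstract}
We give necessary and sufficient conditions, in terms of its two factors, for a join of Fano Sasaki manifolds to admit a Sasaki-Einstein metric, and for any given ray of its Sasaki cone to be a Sasaki-Ricci soliton. They follow from a product theorem for solitons whose weight need not be a product. As an application, the join of any Sasaki-Einstein manifold with the weighted sphere $S^3_\bfw$ is Sasaki-Einstein once $w_1/w_2$ is large, whereas for each fixed $\bfw$ this fails for some manifold. We also disprove, for smooth Fano manifolds, the conjecture of Mabuchi and Nakagawa that a K\"ahler-Ricci soliton forces the canonical circle bundle to be Sasaki-Einstein.
\end{abstract}

\maketitle

\section{Introduction}

The join construction \cite{BG00,BGO07} is the Sasakian substitute for the product of K\"ahler manifolds. In \cite{BTF13} Boyer and T{\o}nnesen-Friedman joined a regular Sasaki manifold $M$ over a positive K\"ahler-Einstein manifold $N$ with the weighted sphere $S^3_\bfw$. They proved that, for the relative Fano indices, the 2-dimensional $\bfw$-Sasaki cone contains a Sasaki-Einstein (SE) metric and is filled by Sasaki-Ricci solitons and by extremal metrics. The SE metrics are those found in \cite{GMSW04}.

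Later, $N$ was allowed to be a K\"ahler-Einstein orbifold \cite{BTF19}. Apostolov, Jubert and Lahdili \cite{AJL23}, generalizing \cite{FOW09,MN13}, produced SE metrics over Fano toric fibrations on products of K\"ahler-Einstein manifolds. Apostolov, Lahdili and Legendre \cite{ALL24} showed that if $N$ carries a K\"ahler-Ricci soliton, then the join of $M$ with a round sphere of large dimension is SE. Outside the toric case, each of these results has a K\"ahler-Einstein factor. Here we remove that hypothesis, together with the restrictions to $S^3_\bfw$ and to the $\bfw$-cone.

Call a compact quasi-regular Sasaki manifold $M$ with quotient orbifold $(N,\omega_N)$ \emph{Fano} if $c_1^{orb}(N)=\cali_N[\omega_N]$ with $\cali_N>0$. For two such manifolds, $M_1\star M_2$ denotes the join with the relative Fano indices, that is, with $(l_1,l_2)$ proportional to $(\cali_{N_1},\cali_{N_2})$. Let $P_i$ be the anticanonical moment polytope of $N_i$ and $\nu_i$ its Duistermaat-Heckman probability measure. The rays of the Sasaki cone of the join correspond to the positive affine functions $\ell$ on $P_1\times P_2$ with $\ell(0)=1$. A positive function $g$ on $P_1\times P_2$ is \emph{balanced} if $g\,d\nu_1d\nu_2$ has barycenter $0$. Its \emph{marginals} are
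\begin{equation}\label{marg}
g_1(x_1)=\int_{P_2}g(x_1,x_2)\,d\nu_2(x_2),\qquad g_2(x_2)=\int_{P_1}g(x_1,x_2)\,d\nu_1(x_1).
\end{equation}
The notion of a $g$-soliton is recalled in Section \ref{solsec}; for constant $g$ it is a K\"ahler-Einstein metric. Existence statements for Sasakian structures are always meant up to isotopy.

\begin{theorem}\label{main}
Let $M_1,M_2$ be Fano Sasaki manifolds over $N_1,N_2$, and put $n=\dim_\bbc(N_1\times N_2)$.
\begin{enumerate}
\item Let $\ell$ be the unique ray for which $g=\ell^{-n-2}$ is balanced. The Sasaki cone of $M_1\star M_2$ contains an SE metric if and only if $N_i$ admits a $g_i$-soliton for $i=1,2$. The metric then lies on the ray $\ell$.
\item Let $\ell$ be any ray, and let $\tau$ be the unique vector for which $g=\ell^{-n-2}e^{\la\tau,x\ra/\ell}$ is balanced. The ray $\ell$ is a Sasaki-Ricci soliton if and only if $N_i$ admits a $g_i$-soliton for $i=1,2$.
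\end{enumerate}
The condition on a toric factor, such as $S^3_\bfw$, holds automatically.
\end{theorem}

In particular, we recover the Einstein and soliton assertions of \cite[Theorem 1.1]{BTF13} together with a converse. Throughout, $w_1\geq w_2$ are relatively prime positive integers.

\begin{corollary}\label{wcone}
Let $M$ be a Fano Sasaki manifold over $N$. The $\bfw$-Sasaki cone of $M\star S^3_\bfw$ contains an SE metric if and only if $N$ is K\"ahler-Einstein. In that case all of its rays are Sasaki-Ricci solitons.
\end{corollary}

Outside the $\bfw$-cone much less is needed. The next theorem applies to every SE manifold, including the irregular ones, once a quasi-regular Reeb field in its Sasaki cone is chosen to form the join.

\begin{theorem}\label{largew}
Let $M$ be a Fano Sasaki manifold whose Sasaki cone contains an SE metric. There is a constant $C$ such that the Sasaki cone of $M\star S^3_\bfw$ contains an SE metric whenever $w_1/w_2\geq C$.
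\end{theorem}

One would like to have this for all $\bfw$, or to assume only a K\"ahler-Ricci soliton on $N$, or to have solitons on the full Sasaki cone in Corollary \ref{wcone}. All three statements are false.

\begin{theorem}\label{counter}
\begin{enumerate}
\item For every $\bfw$ there is a Fano Sasaki manifold $M$ with an SE metric in its Sasaki cone such that $M\star S^3_\bfw$ is smooth and has no SE metric in its Sasaki cone. For $\bfw=(1,1)$ one can take $M$ regular.
\item For every large $m$ there is a Fano manifold $N$ of complex dimension $4m^2$ with a K\"ahler-Ricci soliton such that neither its canonical circle bundle $M$, nor any of the joins $M\star S^3_\bfw$, has an SE metric in its Sasaki cone.
\item For every large $m$ there is a K\"ahler-Einstein Fano manifold $N$ of complex dimension $2m^2+2$, with canonical circle bundle $M$, such that the Sasaki cone of each join $M\star S^3_\bfw$ has a ray which is not a Sasaki-Ricci soliton.
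\end{enumerate}
\end{theorem}

Thus the join of two SE manifolds need not be SE. The corresponding question for constant scalar curvature was answered negatively in \cite{BTF26}, by examples built on curves of higher genus. Mabuchi and Nakagawa \cite{MN13} conjectured that the canonical circle bundle of a Fano manifold with a K\"ahler-Ricci soliton admits an SE metric for a suitable Reeb field; see also \cite[Conjecture 1.1]{ALL24}. This was known to fail for orbifolds \cite{HHS}.

\begin{corollary}\label{MN}
The Mabuchi-Nakagawa conjecture and its converse are both false for smooth Fano manifolds.
\end{corollary}

We do not extend the assertion of \cite{BTF13} about extremal metrics, and we have not tried to make the dimensions of our examples small.

The sections are arranged as follows. Section 2 collects what we need about weighted solitons. Section 3 proves the product theorem, which for constant weights is due to Zhuang \cite{Zhu20}. In Section 4 we apply it to joins and obtain Theorems \ref{main} and \ref{largew} and Corollary \ref{wcone}. Section 5 treats a family of quadric bundles and proves Theorem \ref{counter} and Corollary \ref{MN}.

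\section{Weighted Solitons}\label{solsec}

\subsection{Weights and the Sasaki Cone}
Let $N$ be a Fano orbifold of complex dimension $d$, and fix a maximal compact torus $T$ of automorphisms, with Lie algebra $\gt$. An invariant K\"ahler form $\omega\in2\pi c_1^{orb}(N)$ has a moment map $\mu_\omega$, normalized by the natural lift of $T$ to the anticanonical bundle. The image $P\subset\gt^*$ and the Duistermaat-Heckman probability measure $\nu$ do not depend on $\omega$, and $0$ is an interior point of $P$.

A \emph{weight} is a smooth positive function $g$ on $P$. It is \emph{normalized} if $\int g\,d\nu=1$ and \emph{balanced} if $\int x\,g\,d\nu=0$. A \emph{$g$-soliton} is an invariant orbifold K\"ahler form with
$$\operatorname{Ric}(\omega)-\omega=i\partial\bar\partial\log g(\mu_\omega).$$
Weights that differ by a constant factor are identified. Exponential weights give K\"ahler-Ricci solitons.

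Let $M$ be a Fano Sasaki manifold over $N$. The rays of its Sasaki cone correspond to the functions $\ell=1+\la a,x\ra$ which are positive on $P$. The functions
\begin{equation}\label{vol}
a\mapsto\int_P\ell^{-d-1}d\nu,\qquad\tau\mapsto\int_P\ell^{-d-1}e^{\la\tau,x\ra/\ell}d\nu
\end{equation}
are strictly convex and proper \cite{MSY08,FOW09}. Hence there is exactly one balanced weight of the form $\ell_N^{-d-2}$, which we call the \emph{Einstein weight} of $N$. Likewise, for each ray $\ell$ there is exactly one balanced weight $\ell^{-d-2}e^{\la\tau,x\ra/\ell}$, the \emph{soliton weight} of $\ell$. For $\ell=1$ we call it the \emph{K\"ahler-Ricci weight}.

\begin{theorem}[{\cite[Proposition 2]{AJL23}, \cite[\S2]{Li21}, \cite[\S4]{ALL24}}]\label{dict}
The ray $\ell$ contains an SE metric if and only if $N$ admits an $\ell^{-d-2}$-soliton. It is a Sasaki-Ricci soliton if and only if $N$ admits a soliton for the soliton weight of $\ell$.
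\end{theorem}

The computation behind this is local, and so applies to orbifold quotients. Replacing the contact form $\eta$ by $\eta/\ell$ adds $(d+2)\log\ell$ to the transverse Ricci potential and divides the Killing potentials by $\ell$.

\subsection{The Valuative Criterion}
View $N$ as a klt log Fano pair $(N,\Delta)$, where $\Delta$ is the branch divisor. For sufficiently divisible $k$, decompose
$$R_k=H^0(N,-k(K_N+\Delta))=\bigoplus_\alpha R_{k,\alpha}$$
into $T$-weight spaces. Then $\nu$ is the weak limit of $\sum_\alpha\frac{\dim R_{k,\alpha}}{\dim R_k}\delta_{\alpha/k}$.

For an invariant valuation $v$ and a space of sections $V$, let $\sigma(V;v)$ be the maximum of $\sum_jv(s_j)$ over all bases $(s_j)$ of $V$. It is attained by any basis compatible with the filtration defined by $v$. For a normalized weight $g$ put
$$S_{g,k}(v)=\frac1{k\dim R_k}\sum_\alpha g(\alpha/k)\,\sigma(R_{k,\alpha};v),\qquad S_g=\lim_kS_{g,k},\qquad\beta_g=A-S_g,$$
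where $A$ is the log discrepancy. Note that $S_g$ is linear and monotone in $g$. For other weights, $\beta_g$ refers to the normalization of $g$.

We use two standard facts. First, given $\eta>0$, for all large $k$ we have
\begin{equation}\label{unif}
S_{g,k}(v)\leq(1+\eta)S_g(v)\quad\text{for all invariant divisorial }v.
\end{equation}
This is the weighted form of \cite[Corollary 2.10]{BJ20}; see \cite[\S3]{MW23} and \cite[\S6]{RTZ21}. Second, for $\xi\in\gt$ the \emph{twist} $v_\xi$ is the invariant valuation with $v_\xi(f)=v(f)+\la\alpha,\xi\ra$ on rational functions $f$ of weight $\alpha$. By \cite[\S5]{HL23},
\begin{equation}\label{twist}
\beta_g(v_\xi)=\beta_g(v)\quad\text{if $g$ is balanced.}
\end{equation}

\begin{theorem}[{Han-Li \cite[Theorem 1.7 and \S5]{HL23}}]\label{HL}
Let $g$ be a normalized weight. Then $N$ admits a $g$-soliton if and only if $g$ is balanced and there is a $\delta>1$ such that every invariant divisorial valuation $v$ has a twist with $A(v_\xi)\geq\delta S_g(v_\xi)$.
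\end{theorem}

For the orbifold smoothness of the solution see \cite{Li22}. The following known consequences will be used repeatedly; for (2) compare \cite[Theorem 1.1]{ALL24}.

\begin{corollary}\label{cons}
\begin{enumerate}
\item If $N$ admits a $g$-soliton, then $\beta_g(v)\geq0$ for every invariant divisorial $v$.
\item Admitting a soliton is a $C^0$-open condition on balanced weights.
\item A toric $N$ admits a soliton for every balanced weight.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from \eqref{twist}. Part (2) holds because $g'\leq(1+\eta)g$ implies $S_{g'}\leq(1+\eta)S_g$. In the toric case every invariant valuation has a trivial twist, which gives (3).
\end{proof}

\section{Solitons on Products}

In this section $N=N_1\times N_2$ is a product of Fano orbifolds. The torus $T=T_1\times T_2$ is maximal, and we have $P=P_1\times P_2$, $\nu=\nu_1\otimes\nu_2$ and $R_k=R^1_k\otimes R^2_k$. Let $g$ be a normalized weight on $P$. Its marginals \eqref{marg} are normalized, and $g$ is balanced exactly when both marginals are.

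\begin{theorem}\label{prod}
The product $N_1\times N_2$ admits a $g$-soliton if and only if $N_i$ admits a $g_i$-soliton for $i=1,2$.
\end{theorem}

\subsection{Semistability}
We first adapt the argument with basis type divisors from \cite{Zhu20}. The point is that, when it is carried out in each weight space separately, only the marginals of $g$ appear.

\begin{lemma}\label{laplace}
Let $V$ be a finite dimensional vector space, and let $W$ be an $h$-dimensional space of sections of a line bundle on an irreducible variety $F$. Any basis of $V\otimes W$ can be partitioned into $h$ subsets, each of which evaluates to a basis of $V$ at a general point of $F$.
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_h\in F$ so that evaluation gives an isomorphism $V\otimes W\to V^h$. Expand the determinant of the basis along the $h$ blocks. A nonzero term gives a partition whose $i$th subset evaluates to a basis of $V$ at $z_i$. This is an open condition on $z_i$.
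\end{proof}

\begin{proposition}\label{semi}
Suppose that, for $i=1,2$, we have $\beta_{g_i}\geq0$ on all invariant prime divisors over $N_i$. Then $\beta_g(E)\geq0$ for every invariant prime divisor $E$ over $N$.
\end{proposition}

\begin{proof}
The restriction of $\ord_E$ to $\bbc(N_2)$ is invariant, and it is divisorial or trivial \cite[Lemma 4.1]{BHJ17}. Suppose first that it is a positive multiple of $\ord_F$, where $F$ is a prime divisor on a resolution $Y\to N_2$. Then the center of $E$ on $N_1\times Y$ maps onto $F$.

Fix $\eta>0$. Take $k$ so large that \eqref{unif} holds for $g_1$ and $g_2$, and that
\begin{equation}\label{disc}
\sum_{\alpha_2}g(x_1,\alpha_2/k)\frac{\dim R^2_{k,\alpha_2}}{\dim R^2_k}\leq(1+\eta)g_1(x_1)\quad\text{on }P_1,
\end{equation}
and similarly with the factors exchanged. Any two filtrations of a vector space have a common compatible basis. So in each $R^1_{k,\alpha_1}\otimes R^2_{k,\alpha_2}$ we may choose a basis $(s_{\alpha,j})$ compatible with both $\ord_E$ and $\ord_{N_1\times F}$. Put
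$$\Theta=\frac1{k\dim R_k}\sum_{\alpha=(\alpha_1,\alpha_2)}g(\alpha/k)\sum_j\operatorname{div}(s_{\alpha,j}).$$
Then $\ord_E\Theta=S_{g,k}(E)$. Write the pullback of $\Theta$ to $N_1\times Y$ as $b(N_1\times F)+\Gamma$, where $\Gamma\geq0$ does not contain $N_1\times F$. We have
$$\sum_j\ord_{N_1\times F}(s_{\alpha,j})=\dim R^1_{k,\alpha_1}\cdot\sigma(R^2_{k,\alpha_2};\ord_F).$$
Hence \eqref{disc}, \eqref{unif} and the hypothesis give
\begin{equation}\label{bbound}
b\leq(1+\eta)S_{g_2,k}(F)\leq(1+\eta)^2A(F).
\end{equation}

Next we restrict $\Gamma$ to a fiber. Fix $\alpha$ and an integer $e$. The sections $s_{\alpha,j}$ of order exactly $e$ along $N_1\times F$ induce a basis of $R^1_{k,\alpha_1}\otimes W$, where $W$ is the $e$th graded piece of $R^2_{k,\alpha_2}$ for $\ord_F$. This $W$ is a space of sections of a line bundle on $F$. Apply Lemma \ref{laplace} for every $e$. For a general $z\in F$, the leading terms of the $s_{\alpha,j}$ along $N_1\times F$ then restrict on $N_1\times\{z\}$ to a union of $\dim R^2_{k,\alpha_2}$ bases of $R^1_{k,\alpha_1}$.

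It follows that $\Gamma_z=\Gamma|_{N_1\times\{z\}}$ is a well defined $T_1$-invariant divisor. For every invariant prime divisor $E_1$ over $N_1$ it satisfies
\begin{align*}
\ord_{E_1}\Gamma_z&\leq\frac1{k\dim R_k}\sum_\alpha g(\alpha/k)\dim R^2_{k,\alpha_2}\cdot\sigma(R^1_{k,\alpha_1};\ord_{E_1})\\
&\leq(1+\eta)S_{g_1,k}(E_1)\leq(1+\eta)^2A(E_1).
\end{align*}
Put $\theta=(1+\eta)^{-3}$. Testing on an equivariant log resolution, we find that $(N_1,\Delta_1+\theta\Gamma_z)$ is klt. By repeated inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair
$$(N_1\times Y,\ \Delta_1\times Y+N_1\times F+\theta\Gamma)$$
is log canonical near $N_1\times\{z\}$.

Near this fiber, the crepant pullback of $(N,\Delta+\theta\Theta)$ differs from the last pair only in the coefficient of $N_1\times F$. That coefficient is $1-A(F)+\theta b$, which is at most $1$ by \eqref{bbound}. Since the center of $E$ meets $N_1\times\{z\}$, we obtain $A(E)\geq\theta S_{g,k}(E)$. Now let $k\to\infty$ and then $\eta\to0$.

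If the restriction of $\ord_E$ to $\bbc(N_2)$ is trivial, the same proof applies with $Y=F=N_2$ and $W=R^2_{k,\alpha_2}$, the term $N_1\times F$ being omitted.
\end{proof}

\subsection{Existence}
Instead of analyzing the case of equality in Proposition \ref{semi}, we use the freedom to change $g$ while keeping its marginals fixed.

\begin{proof}[Proof of Theorem \ref{prod}]
Suppose that each $N_i$ admits a $g_i$-soliton. The product metric is a soliton for the weight $g^\times=g_1(x_1)g_2(x_2)$. Let $\delta>1$ be the constant of Theorem \ref{HL} for $g^\times$. Choose $0<t<1$ so small that
$$g'=\frac{g-tg^\times}{1-t}$$
is positive. The marginals of $g'$ are again $g_1$ and $g_2$, so $g'$ is normalized and balanced. By Corollary \ref{cons}(1), Proposition \ref{semi} and \eqref{twist}, we have $S_{g'}(v_\xi)\leq A(v_\xi)$ for all invariant divisorial $v$ and all $\xi$. Given $v$, choose $\xi$ with $A(v_\xi)\geq\delta S_{g^\times}(v_\xi)$. Then
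$$S_g(v_\xi)=tS_{g^\times}(v_\xi)+(1-t)S_{g'}(v_\xi)\leq\Bigl(\frac t\delta+1-t\Bigr)A(v_\xi).$$
The last factor in parentheses is less than $1$, so $N$ admits a $g$-soliton by Theorem \ref{HL}.

Conversely, suppose that $N$ admits a $g$-soliton, with constant $\delta$. Let $E$ be an invariant prime divisor over $N_1$, and put $v=\ord_E$ and $\tilde v=\ord_{E\times N_2}$. The definitions give $\beta_g(\tilde v)=\beta_{g_1}(v)$. Choose $\xi=(\xi_1,\xi_2)$ with $A(\tilde v_\xi)\geq\delta S_g(\tilde v_\xi)$. The valuation $\tilde v_\xi$ restricts to $v_{\xi_1}$ on $\bbc(N_1)$, so $\tilde v_\xi(s_1\otimes s_2)\geq v_{\xi_1}(s_1)$. Using tensor product bases we get $S_g(\tilde v_\xi)\geq S_{g_1}(v_{\xi_1})$. Therefore, by \eqref{twist},
$$\beta_{g_1}(v_{\xi_1})=\beta_g(\tilde v_\xi)\geq(\delta-1)S_g(\tilde v_\xi)\geq(\delta-1)S_{g_1}(v_{\xi_1}).$$
So Theorem \ref{HL} gives a $g_1$-soliton on $N_1$. The same argument applies to $N_2$.
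\end{proof}

\section{The Join Construction}

\subsection{The General Join}
The join $M_1\star_{l_1,l_2}M_2$ is the circle orbibundle over $N_1\times N_2$ with Euler class $l_1[\omega_{N_1}]+l_2[\omega_{N_2}]$. It is Fano precisely for the relative Fano indices. It is smooth when $\gcd(\upsilon_1l_2,\upsilon_2l_1)=1$, where $\upsilon_i$ is the order of $M_i$ \cite{BGO07}. For $M_2=S^3_\bfw$ this always holds if $M_1$ is regular and $\cali_{N_1}$ is an integer. When it fails, our existence results hold for the Sasaki orbifold $M_1\star M_2$.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{dict} to $N_1\times N_2$, and then Theorem \ref{prod}. The last assertion is Corollary \ref{cons}(3).
\end{proof}

\begin{example}
Following Delcroix \cite{Del24}, call $N$ \emph{weight-insensitive} if it admits a soliton for every balanced weight coming from the connected center of a Levi subgroup of its automorphism group. Besides the toric varieties, this class contains the spherical Fano threefolds other than 2-29 \cite{Del24} and the families 2-28 and 3-14 \cite{Wan24}.

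If each $N_i$ is either K\"ahler-Einstein or weight-insensitive, then $M_1\star M_2$ is SE. To see this, minimize $\int\ell^{-n-1}d\nu$ among those $\ell$ which involve only the central tori of the factors that are not K\"ahler-Einstein. The resulting weight $\ell^{-n-2}$ is balanced, by Weyl symmetry and because a K\"ahler-Einstein factor has barycenter $0$. Now Theorem \ref{main} applies.
\end{example}

\subsection{The $S^3_\bfw$-Join}
The quotient of $S^3_\bfw$ is the toric orbifold $\CP^1[\bfw]$, whose polytope is $[-1/w_1,1/w_2]$ with the uniform measure. We rescale this to the interval
$$-\epsilon\leq t\leq1,\qquad\epsilon=w_2/w_1.$$
The $\bfw$-Sasaki cone of $M\star S^3_\bfw$ consists of the rays $\ell=1+bt$. Let $d=\dim_\bbc N$, so that $n=d+1$.

\begin{proof}[Proof of Corollary \ref{wcone}]
Suppose that the ray $1+bt$ is SE. The marginal of $(1+bt)^{-d-3}$ on $N$ is constant, so $N$ is K\"ahler-Einstein by Theorem \ref{main}.

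Conversely, if $N$ is K\"ahler-Einstein, then the barycenter of its Duistermaat-Heckman measure is $0$. So a weight which depends only on $t$ is balanced as soon as it is balanced in $t$. Minimizing \eqref{vol} over functions of $t$ alone therefore produces the Einstein weight of the product, and also the soliton weight of each ray $1+bt$. All of these have constant marginal on $N$, and Theorem \ref{main} applies.
\end{proof}

We shall use the following elementary fact. If convex functions converge locally uniformly on an open convex set to a function with a unique minimum point there, then their minimum points converge to that point.

\begin{proof}[Proof of Theorem \ref{largew}]
Write $\ell=1+\la a,x\ra+st/\epsilon$, and consider the open convex set
$$U=\{(a,s)\mid s>0,\ 1-s+\la a,x\ra>0\text{ on }P\}.$$
It does not depend on $\epsilon$, and $\ell>0$ for $(a,s)\in U$. The Einstein weight of $N\times\CP^1[\bfw]$ comes from the minimum point of the convex function $V_\epsilon=\frac{d+1}\epsilon\iint\ell^{-d-2}dt\,d\nu$. On $U$ this function equals
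$$\frac1s\int_P\Bigl[(1-s+\la a,x\ra)^{-d-1}-(1+s/\epsilon+\la a,x\ra)^{-d-1}\Bigr]d\nu.$$
As $\epsilon\to0$ it converges locally uniformly on $U$ to
$$\frac1{s(1-s)^{d+1}}\int_P\Bigl(1+\frac{\la a,x\ra}{1-s}\Bigr)^{-d-1}d\nu.$$
The limit has a unique minimum point, given by $s=1/(d+2)$ and $1+\la a,x\ra/(1-s)=\ell_N$. So the minimum point of $V_\epsilon$ converges to this one.

The marginal of $\ell^{-d-3}$ on $N$ is proportional to
$$(1-s+\la a,x\ra)^{-d-2}-(1+s/\epsilon+\la a,x\ra)^{-d-2}.$$
At the minimum point of $V_\epsilon$ this weight is balanced, and it converges uniformly to a multiple of $\ell_N^{-d-2}$. By hypothesis and Theorem \ref{dict}, $N$ admits an $\ell_N^{-d-2}$-soliton. Corollary \ref{cons}(2) and Theorem \ref{main} finish the proof.
\end{proof}

\section{Examples with $N$ a Quadric Bundle}

Delcroix \cite{Del24} observed that a quadric can be unstable for a suitable balanced weight. We need the unstable weights to be the geometric ones, and we arrange this by fibering a quadric over a base of large dimension. The use of fibrations to realize polynomial weights is taken from \cite{HL23,AJL23}.

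\subsection{The Fiber}
Let $Q\subset\CP^5$ be the quadric $u_1u_1'+u_2u_2'+u_3u_3'=0$. Its maximal torus gives $u_i,u_i'$ the weights $e_i,-e_i$, where $e_1,e_2,e_3$ is the standard basis of $\mathbb Z^3$. Since $-K_Q=\calo(4)$, we use the coordinate $y=\alpha/4k$. Then the polytope is $|y|_1=|y_1|+|y_2|+|y_3|\leq1$. For a normalized weight $h$ put
$$\lambda_i=\int|y_i|\,h\,d\nu_Q,$$
and let $E_i$ be the prime divisor $\{u_i=0\}$. The next proposition follows the usual method for torus actions of complexity one \cite{IS17}.

\begin{proposition}\label{quadric}
The measure $\nu_Q$ is proportional to $(1-|y|_1)\,dy$. If $h$ is balanced, then $\beta_h(E_1)=\lambda_2+\lambda_3-\lambda_1$, and cyclically. If these three numbers are positive, then $Q$ admits an $h$-soliton.
\end{proposition}

\begin{proof}
The functions $u_iu_i'$ span a pencil. A nonzero weight space $R_{k,\alpha}$ is a monomial times the space of binary forms of degree $j=2k(1-|y|_1)$ in this pencil. This gives $\nu_Q$.

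The orders along $E_1$ of a compatible basis of $R_{k,\alpha}$ are $\max(\alpha_1,0)+i$ for $0\leq i\leq j$. As $h$ is balanced,
$$S_h(E_1)=\int\bigl(4\max(y_1,0)+1-|y|_1\bigr)h\,d\nu_Q=1+\lambda_1-\lambda_2-\lambda_3.$$
Also $A(E_1)=1$, which gives the formula for $\beta_h$. Every member $E$ of the pencil other than the three divisors $\{u_iu_i'=0\}$ is a prime divisor. For it the orders are $0,\dots,j$, so $S_h(E)=1-\lambda_1-\lambda_2-\lambda_3<1=A(E)$.

The field of invariant rational functions on $Q$ is the function field of the pencil. Invariant valuations with the same restriction to this field are twists of one another. Hence every invariant valuation has a twist which is trivial, or is a multiple of some $\ord_{E_i}$ or $\ord_E$. Only four values of $S_h$ occur among these divisors, so Theorem \ref{HL} applies.
\end{proof}

For $\gamma\in[0,\infty)^3$ let $h_\gamma$ be the normalization of $\exp(-\sum\gamma_iy_i^2)$. It is balanced by symmetry.

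\begin{lemma}\label{gauss}
\begin{enumerate}
\item If two of the $\gamma_i$ are equal and the third is at least as large, then $\beta_{h_\gamma}(E_i)>0$ for all $i$.
\item If $\gamma_i=0$ and the other two entries equal $64$, then $\beta_{h_\gamma}(E_i)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), say $\gamma_1\geq\gamma_2=\gamma_3$. Then $\lambda_2=\lambda_3$. Let $\bar y$ be $y$ with $y_1$ and $y_2$ exchanged. We have
$$2(\lambda_2-\lambda_1)=\int(|y_2|-|y_1|)\bigl(h_\gamma(y)-h_\gamma(\bar y)\bigr)d\nu_Q\geq0,$$
because the integrand is nonnegative. So $0<\lambda_1\leq\lambda_2=\lambda_3$, and the three strict triangle inequalities hold.

For (2), say $i=1$. Given $y_2,y_3$, the density of $y_1$ is proportional to $1-|y|_1$, so the mean of $|y_1|$ is $(1-|y_2|-|y_3|)/3$. Thus $\lambda_1=(1-\lambda_2-\lambda_3)/3$. The density of $y_2$ is $e^{-64y_2^2}$ times a nonincreasing function of $|y_2|$. So $\lambda_2$ is at most the Gaussian mean $1/(8\sqrt\pi)<1/8$, and the same holds for $\lambda_3$. Hence $\lambda_2+\lambda_3<1/4<\lambda_1$.
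\end{proof}

\subsection{The Bundles}
Let $m>8$ be an integer, and put $D=m^2-1$ and $c=8/m$. Given a set $Z\subset\{0,\pm1\}^3$ with $r$ elements, let $B=(\CP^D)^r$, with one factor for each $\zeta\in Z$. Let $L_i$ be the line bundle on $B$ of degree $2m\zeta_i$ on the factor $\zeta$. Define
$$X=\{u_1u_1'+u_2u_2'+u_3u_3'=0\}\subset\mathbb P\Bigl(\bigoplus_{i=1}^3(L_i\oplus L_i^{-1})\Bigr).$$
This is a smooth $Q$-bundle over $B$ of dimension $d=rD+4$, and $-K_X=\calo(4)\otimes K_B^{-1}$. Each $L_i^{\pm4}\otimes K_B^{-1}$ has degree at least $m^2-8m>0$ on every factor, so $X$ is Fano.

The fiberwise torus acts on $X$, and we keep the notation $y$ for its moment coordinates. We have
\begin{equation}\label{sections}
H^0(X,-kK_X)=\bigoplus_\alpha H^0(Q,-kK_Q)_\alpha\otimes H^0\bigl(B,L_1^{\alpha_1}L_2^{\alpha_2}L_3^{\alpha_3}K_B^{-k}\bigr).
\end{equation}
The last line bundle has degree $km^2(1+c\la\zeta,y\ra)$ on the factor $\zeta$. So the distribution of $y$ under $\nu_X$ is proportional to $p\,d\nu_Q$, where
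$$p(y)=\prod_{\zeta\in Z}(1+c\la\zeta,y\ra)^D.$$
Let $\tilde E_i=\{u_i=0\}\subset X$.

\begin{lemma}\label{bundle}
Let $g$ be a weight on $X$ which depends only on $y$. Then $g$ is balanced if and only if $pg$ is balanced on $Q$, and $\beta_g(\tilde E_i)=\beta_{pg}(E_i)$. If $Q$ admits a $pg$-soliton, then $X$ admits a $g$-soliton.
\end{lemma}

\begin{proof}
By Blanchard's lemma, any torus acting on $X$ preserves the fibration, so its rank is at most $\dim B+3$. Hence the fiberwise torus and the diagonal torus of $SU(D+1)^r$ generate a maximal torus. The Weyl group of $SU(D+1)^r$ preserves $\nu_X$ and fixes $y$. So the barycenter of $g\,d\nu_X$ has no component along the base, which proves the first claim. The second follows from \eqref{sections}, since $A(\tilde E_i)=1$. The third is \cite[Theorem 3]{AJL23}, whose coercivity hypothesis on the fiber holds by \cite[Proposition 1 and Theorem 1]{AJL23}.
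\end{proof}

We use three choices of $Z$. Since $Dc^2\to64$ and $Dc^3\to0$, we can expand $\log p$ uniformly in $y$ as $m\to\infty$:
\begin{equation}\label{table}
\begin{array}{c|c|l}
X&Z&\log p\ \text{ up to }o(1)\\ \hline
X_A&\{e_1\pm e_2,\ e_1\pm e_3\}&4Dc\,y_1-128y_1^2-64y_2^2-64y_3^2\\
X_B&\{e_1\pm e_2\}&2Dc\,y_1-64y_1^2-64y_2^2\\
X_C&\{\pm e_2\}&-64y_2^2
\end{array}
\end{equation}
The dimensions are $4m^2$, $2m^2+2$ and $2m^2+2$. In each case $p$ is even in $y_2$ and in $y_3$. Consider the Einstein weight of $X$, or of its product with another orbifold, or the soliton weight of a ray that depends only on $y_1$. By this symmetry, Weyl symmetry and uniqueness, such a weight involves only $y_1$ among the coordinates of $X$.

\subsection{The Limiting Weights}
For $X_A$ and $X_B$, the K\"ahler-Ricci weight will cancel only the term of $\log p$ which is linear in $y_1$, while the Einstein weight also cancels the term in $y_1^2$. To prove this we use Chebyshev's inequality in the following form.

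\smallskip
\noindent$(*)$ \emph{If $h/h'$ is a nonincreasing function of $y_1$, then the mean of $y_1$ for the weight $h$ is at most its mean for $h'$.}

\begin{lemma}\label{limits}
As $m\to\infty$, the normalization of $pg$ converges uniformly to $h_\gamma$ in the following cases. The convergence is also uniform in $\bfw$.
\begin{enumerate}
\item If $g$ is the K\"ahler-Ricci weight of $X$, then $\gamma=(128,64,64)$ for $X_A$ and $\gamma=(64,64,0)$ for $X_B$.
\item If $g$ is the Einstein weight of $X$, or the marginal on $X$ of the Einstein weight of $X\times\CP^1[\bfw]$, then $\gamma=(0,64,64)$ for $X_A$ and $\gamma=(0,64,0)$ for $X_B$.
\item If $g$ is the marginal on $X_C$ of the soliton weight of the ray $\ell=1+cy_1$ on $X_C\times\CP^1[\bfw]$, then $\gamma=(64,64,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $g=e^{-(rDc+s)y_1}$. For fixed $s\neq0$, the weight $pg$ tends to a multiple of $h_\gamma e^{-sy_1}$. For this limit the mean of $y_1$ is nonzero, with sign opposite to that of $s$. By $(*)$, the value of $s$ for which $pg$ is balanced tends to $0$.

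(2) We claim that $g=G(1+ay_1)$, where $|a|<1$ and
\begin{equation}\label{pinch}
d+2\leq-zG'(z)/G(z)\leq d+3.
\end{equation}
For the Einstein weight of $X$ we have $G(z)=z^{-d-2}$. For the product, write $\ell$ as a multiple of $1+ay_1+b\theta$, where $b\geq0$ and $\theta\in[0,1]$ is an affine coordinate on $[-\epsilon,1]$. Then $G(z)=\int_0^1(z+b\theta)^{-d-3}d\theta$. The function $z^{d+3}G$ is nondecreasing, and
$$z^{d+2}G=\int_0^{1/z}(1+b\theta)^{-d-3}d\theta$$
is decreasing. This proves \eqref{pinch}.

Fix $s>0$ and put $a_\pm=c\pm s/rD$. For large $m$ these lie in $(0,1)$. Let
$$g_+=(1+a_+y_1)^{-d-2},\qquad g_-=(1+a_-y_1)^{-d-3}.$$
Since $d=rD+4$, we have $\log g_\pm=-(rDc\pm s)y_1+32ry_1^2+o(1)$. By \eqref{table}, $pg_\pm$ tends to a multiple of $h_\gamma e^{\mp sy_1}$. So for large $m$ the mean of $y_1$ is negative for $pg_+$ and positive for $pg_-$.

Now $a/(1+ay_1)$ is increasing in $a$. So \eqref{pinch} shows that $g/g_+$ is nonincreasing if $a\geq a_+$, and that $g_-/g$ is nonincreasing if $a\leq a_-$. As $pg$ is balanced, $(*)$ excludes both cases. Thus $D(a-c)\to0$, uniformly in $\bfw$. Integrating \eqref{pinch} gives, up to an additive constant,
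$$\log g=-rD\log(1+ay_1)+O(a)=-rDc\,y_1+32ry_1^2+o(1).$$
Together with \eqref{table} this proves (2).

(3) The soliton weight is $\ell^{-d-3}\exp((\tau y_1+b't)/\ell)$ for some $\tau,b'$. Write $b't=b_0-b\theta$ with $b\geq0$ and $\theta\in[0,1]$, and note that $b_0/\ell=b_0-b_0cy_1/\ell$. We find that, for some $s$, the marginal $g$ is proportional to
$$\ell^{-d-3}e^{(2Dc+s)y_1/\ell}H(\ell),\qquad H(z)=\int_0^1e^{-b\theta/z}d\theta.$$
The function $H$ is nondecreasing, and $H/z=\int_0^{1/z}e^{-b\theta}d\theta$ is decreasing. So $\log H(\ell)=\log H(1)+O(c)$, uniformly in $b$. Since $d=2D+4$, expanding gives
$$\log(pg)=\text{const}-64y_1^2-64y_2^2+sy_1/\ell+o(1),$$
where the error term does not depend on $s$ or $\bfw$. As $y_1/\ell$ is increasing in $y_1$, we conclude as in (1) that $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(2), (3) and Corollary \ref{MN}]
Take $m$ large. The numbers $\beta_h(E_i)$ depend continuously on $h$, so in each case of Lemma \ref{limits} the signs found in Lemma \ref{gauss} for $h_\gamma$ persist for $pg$.

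For the K\"ahler-Ricci weight of $X_A$ all three numbers are positive. So $X_A$ admits a K\"ahler-Ricci soliton, by Proposition \ref{quadric} and Lemma \ref{bundle}. For the weights of Lemma \ref{limits}(2) we have $\beta_g(\tilde E_1)<0$, so by Corollary \ref{cons}(1) there is no $g$-soliton on $X_A$. Theorems \ref{dict} and \ref{main} now give Theorem \ref{counter}(2) with $N=X_A$. This disproves the Mabuchi-Nakagawa conjecture.

For $X_B$ the roles are reversed. It admits a soliton for its Einstein weight, whereas $\beta_g(\tilde E_3)<0$ for its K\"ahler-Ricci weight. This disproves the converse.

For $X_C$ the polynomial $p$ is even in every variable, so it is balanced, and its normalization tends to $h_{(0,64,0)}$. Hence $X_C$ is K\"ahler-Einstein. For the weight of Lemma \ref{limits}(3) we have $\beta_g(\tilde E_3)<0$. By Theorem \ref{main}(2), the ray $1+cy_1$ is not a Sasaki-Ricci soliton on any of the joins.
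\end{proof}

\subsection{Iterated Joins}
It remains to prove Theorem \ref{counter}(1). Fix a large $m$ and put $X=X_B$. For $\beps=(\epsilon_1,\dots,\epsilon_j)$ with rational $\epsilon_i=w_2^i/w_1^i\in(0,1]$, let $g_{\beps}$ be the marginal on $X$ of the Einstein weight of
$$N_{\beps}=X\times\CP^1[\bfw^1]\times\dots\times\CP^1[\bfw^j].$$
The function \eqref{vol} varies continuously with $\beps$ near its minimum point. So its minimum point, and hence $g_{\beps}$, depends continuously on $\beps$.

\begin{lemma}\label{LLN}
Fix $\epsilon$, and let $g^{(j)}=g_{(\epsilon,\dots,\epsilon)}$ with $j$ entries. As $j\to\infty$, the normalization of $g^{(j)}$ converges uniformly to the K\"ahler-Ricci weight of $X$.
\end{lemma}

\begin{proof}
It suffices to show that $(\log g^{(j)})'=C_j+o(1)$ uniformly in $y_1$, with bounded constants $C_j$. Every subsequential limit is then a balanced exponential weight, and there is only one of these. Note that, by $(*)$, there is a constant $C$ such that no balanced weight $g(y_1)$ on $X$ has $|(\log g)'|>C$ everywhere.

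By symmetry $\ell=1+ay_1+b(t_1+\dots+t_j)$. If $\epsilon=1$, then $b=0$ and $g^{(j)}=(1+ay_1)^{-d-j-2}$. So $ja$ is bounded and the claim follows. This case is the limit used in \cite{ALL24}.

Let $\epsilon<1$. Then $b>0$, since otherwise the mean of $t_1$ would be positive. Put $t_i=-\epsilon+(1+\epsilon)\theta_i$. After rescaling $\ell$ and renaming $a$, we have
$$\ell=z+\theta_1+\dots+\theta_j,\qquad z=z_0+ay_1>0,\qquad\theta_i\in[0,1].$$
Let $z_+=z_0+|a|$ be the maximum of $z$. The weight $\ell^{-d-j-2}$ is a multiple of $\int_0^\infty\rho^{d+j+1}e^{-\rho\ell}d\rho$. Integrating over the $\theta_i$ gives
$$g^{(j)}=\text{const}\cdot\int_0^\infty\rho^{d+1}e^{-\rho z}(1-e^{-\rho})^jd\rho.$$
Comparing Laplace transforms shows that $e^{-\rho z}(1-e^{-\rho})^jd\rho$, once normalized, is the law of a sum of independent exponential variables with rates $z,z+1,\dots,z+j$. Let $\mu_i(z)$ be its moments, and put
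$$\kappa(z)=\mu_1(z)=\sum_{l=0}^j\frac1{z+l}.$$
Then $(\log g^{(j)})'=-a\mu_{d+2}/\mu_{d+1}$. Moreover $\mu_{i+1}/\mu_i\geq\kappa$ for all $i$, by log-convexity of moments.

We first bound $z_+$ from below. Regard $\rho$ as an additional random variable. As the Einstein weight is balanced, the mean of $\theta_1$ is $\epsilon/(1+\epsilon)$. Given $\rho$, the mean of $\theta_1$ is at most $1/\rho$. Given $z$, the mean of $1/\rho$ is $\mu_d/\mu_{d+1}\leq1/\kappa(z)\leq z$. Hence $z_+\geq\epsilon/(1+\epsilon)$, and therefore $z_+\kappa(z_+)\to\infty$ as $j\to\infty$.

Next, $|(\log g^{(j)})'|\geq|a|\kappa(z_+)$ everywhere, so $|a|\kappa(z_+)\leq C$. It follows that $|a|/z_+\to0$. So, uniformly in $y_1$, we have
$$z/z_+\to1,\qquad\kappa(z)/\kappa(z_+)\to1,\qquad z\kappa(z)\to\infty.$$
For $i\geq2$ the $i$th cumulant of our law is
$$(i-1)!\sum_{l=0}^j(z+l)^{-i}\leq(i-1)!\,z^{1-i}\kappa(z)=o(\kappa(z)^i).$$
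Thus $\mu_i=\kappa^i(1+o(1))$ for each fixed $i$. We conclude that $(\log g^{(j)})'=-a\kappa(z_+)+o(1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(1)]
Suppose that the statement fails for some $\bfw$, and put $\epsilon=w_2/w_1$. Let $\calu_j$ be the set of rational $\beps\in(0,1]^j$ for which $X$ admits a $g_{\beps}$-soliton. It is relatively open, by Corollary \ref{cons}(2). By Theorem \ref{main}, $\beps\in\calu_j$ exactly when the canonical circle bundle $M_{\beps}$ of $N_{\beps}$ has an SE metric in its Sasaki cone.

We claim that $(\epsilon,\dots,\epsilon)$ lies in the closure of $\calu_j$ for every $j$. For $j=0$ this says that $X_B$ admits a soliton for its Einstein weight, which was proved above. Assume the claim for $j$. Ratios of large primes are dense in $(0,1]$. So there are points $\beps\in\calu_j$, arbitrarily close to $(\epsilon,\dots,\epsilon)$, for which the $2j$ numbers $w^i_1,w^i_2$ are distinct primes not dividing $w_1w_2$.

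For such $\beps$, each local uniformizing group of $N_{\beps}$ or of $N_{\beps}\times\CP^1[\bfw]$ is a product of cyclic groups of pairwise coprime orders. Each of these cyclic groups acts faithfully on the fiber of the canonical bundle, and hence so does their product. Therefore $M_{\beps}$ and $M_{\beps}\star S^3_\bfw=M_{(\beps,\epsilon)}$ are smooth. The first has an SE metric in its Sasaki cone, so by our supposition the second does too. Thus $(\beps,\epsilon)\in\calu_{j+1}$, which proves the claim. When $\bfw=(1,1)$ we may take every $\bfw^i=(1,1)$ instead, so that only regular manifolds occur.

By the claim, Corollary \ref{cons}(1) and continuity, $\beta_{g^{(j)}}(\tilde E_3)\geq0$ for all $j$. Lemma \ref{LLN} then gives $\beta_g(\tilde E_3)\geq0$ for the K\"ahler-Ricci weight $g$ of $X_B$. But we showed above that this number is negative, a contradiction.
\end{proof}

\end{document}
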